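# A short proof of Song's theorem on conifold contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song proved that the metric completion of the singular Ricci-flat metric on a nodal Calabi–Yau threefold with a projective small resolution is homeomorphic to the threefold. He also proved that it is the Gromov–Hausdorff limit of the Ricci-flat metrics on the resolution. We give a short proof. At a node, the tensor square of the Euler vector field is a combination of holomorphic tensors whose coefficients vanish at the node. Given this identity and the standard convergence away from the nodes, the theorem follows from one application of the maximum principle and one integration by parts.

## 1. Introduction

### The theorem

Let $X$ be a smooth projective Calabi–Yau threefold. Let $f\colon X\to Y$ be a small contraction onto a normal projective variety whose singularities are $N$ ordinary double points (nodes). The exceptional set $D=f^{-1}(Y_{\rm sing})$ has codimension two, and we identify $X\setminus D$ with $Y_{\rm reg}$.

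Let $L$ be an ample line bundle on $Y$, and let $g_Y$ be the singular Ricci-flat Kähler metric in $c_1(L)$. Let $\alpha_t$, $0<t\le1$, be any path of Kähler classes on $X$ tending to $f^*c_1(L)$ as $t\to0$. An example is $f^*c_1(L)+t\alpha$ with $\alpha$ Kähler. Let $g_t$ be Yau's Ricci-flat metric in $\alpha_t$.

Write $d_t$ for the distance of $(X,g_t)$ and $d$ for the distance of $(Y_{\rm reg},g_Y)$. Thus $d$ is defined using only paths that avoid the nodes.

**Theorem** (Song [S1, Theorem 1.1]).

1. *The identity of $Y_{\rm reg}$ extends to a homeomorphism from $Y$ onto the metric completion of $(Y_{\rm reg},d)$. The resulting metric space $(Y,d_Y)$ is a compact length space.*
2. *As $t\to0$,*
$$\sup_{x,y\in X}\big|d_t(x,y)-d_Y(f(x),f(y))\big|\longrightarrow0 .$$
*In particular, $(X,g_t)\to(Y,d_Y)$ in the Gromov–Hausdorff topology.*

This is the contraction half of a conjecture of Candelas and de la Ossa [CO].

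### Previous proofs

Rong and Zhang [RZ] proved, for all crepant resolutions, that the completion is compact and is the Gromov–Hausdorff limit. They used Cheeger–Colding theory and left the homeomorphism open. Lakzian [La] outlined another approach to the convergence.

Song [S1] proved the theorem as follows. He slices a neighbourhood of each exceptional curve by a pencil of surfaces and proves a second-order estimate along the slices. From this he deduces a radial estimate. A Schwarz lemma and an area bound then show that the exceptional curves shrink. He concludes with arguments of Song and Weinkove [SW1], and identifies the limit with the completion using [SW2] or [RZ].

The theorem is now also a case of much more general results, with deeper proofs.

- Song [S2] treated all crepant singularities, using Cheeger–Colding theory and Hörmander's $L^2$ estimates.
- Székelyhidi [Sz], under additional hypotheses, and Guo, Song and Sturm [GSS] treated klt Kähler–Einstein spaces, using the theory of RCD spaces.
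- Hein and Sun [HS] and J. Zhang [Z] obtained conical asymptotics of the metric at a node. Guyett and Mc Gowan [GM] use these asymptotics to identify the completion in their extension of Song's theorem to non-Kähler resolutions.

### What is new

The contribution of this paper is the proof. It has two steps.

- **Rays into a node are short** (Section 2). This follows from the identity $E\otimes E=\sum z_{ij}T_{ij}$ and Bochner's formula. It replaces the slicing and the second-order estimate.
- **All rays end at the same point** (Section 3). This follows from the boundedness of the potential by an integration by parts. The argument takes place in $Y_{\rm reg}$, so it identifies the completion directly. It replaces the Schwarz lemma, the analysis of the exceptional curves, and the appeal to [SW2] or [RZ].

We use no model metric, volume comparison, Sobolev inequality, Hörmander estimate or structure theory of limit spaces.

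Several ideas have earlier sources. The radial estimate (3) below was first proved in [S1, §4], following a strategy of [SW1]. Song applies the maximum principle to a partial trace of the metric multiplied by the squared norm of a vector field. Our starting point is that this product is a sum of squared norms of holomorphic tensors. Bounding distances by the integral of the trace of the metric goes back to [DPS, Lemma 1.3], and we use it in the manner of Y. Li [Li, §4.1]. The path-cutting argument in Section 4 is standard; compare [SW1].

### Background used

Beyond textbook facts, we use two results. Both predate [S1] and are also its starting point.

**(A)** (Eyssidieux–Guedj–Zeriahi [EGZ].) The metric $g_Y$ is a smooth Kähler metric on $Y_{\rm reg}$. Each point of $Y$ has a neighbourhood carrying a bounded plurisubharmonic function $\varphi$ such that the Kähler form of $g_Y$ is $\omega_Y=i\partial\bar\partial\varphi$ on the regular part.

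**(B)** (Tosatti [To, Theorem 1.1].) As $t\to0$, we have $g_t\to g_Y$ uniformly on compact subsets of $Y_{\rm reg}$.

In [To], (B) is stated for paths of ample real classes. The same limit is obtained along any path of Kähler classes, by the local convergence assertion of [CT, Theorem 1.6]. Neither (A) nor (B) asserts anything about distances near the nodes.

### Notation

We write the node as the cone of $2\times2$ matrices of rank at most one:
$$Q=\{z\in\mathbb C^{2\times2}:\det z=0\}=\{\xi\eta^{\mathsf T}:\xi,\eta\in\mathbb C^2\}.$$
Let $|z|$ be the Euclidean norm. After rescaling coordinates, the nodes of $Y$ have disjoint neighbourhoods, each identified with $\{z\in Q:|z|<2\}$ and each carrying a potential $\varphi$ as in (A). In each of them put
$$U=\{z\in Q:0<|z|<1\}\subset Y_{\rm reg}.$$
The manifold $U$ is connected, since it is the image of $\{|\xi|=1\}\times\{0<|\eta|<1\}$.

We identify real tangent vectors with their $(1,0)$-parts, and normalize Hermitian norms so that this identification preserves length.

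## 2. Rays into a node are short

**Lemma 1.** *There are $K,t_0>0$ with the following property. Let $g$ be $g_Y$, or $g_t$ with $t\le t_0$. At every node, for $z\in U$ and $0<a\le b\le1$,*
$$\operatorname{length}_g\{sz:a\le s\le b\}\le K|z|^{1/2}\big(\sqrt b-\sqrt a\big).$$

*Proof.* Write $\partial_{ij}=\partial/\partial z_{ij}$, and let $E=\sum z_{ij}\partial_{ij}$ be the Euler field. For $i,j\in\{1,2\}$ define
$$T_{ij}=\sum_{k,l}z_{kl}\,\partial_{il}\otimes\partial_{kj}.$$
Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. At a point $z=\xi\eta^{\mathsf T}\ne0$ of $Q$, viewing tangent vectors as matrices, we have
$$E=\xi\eta^{\mathsf T},\qquad T_{ij}=(e_i\eta^{\mathsf T})\otimes(\xi e_j^{\mathsf T}).$$
The two factors of $T_{ij}$ are the derivatives of $\xi\eta^{\mathsf T}$ with respect to $\xi_i$ and $\eta_j$, so they are tangent to $Q$. Hence $T_{ij}$ is a holomorphic tensor field on $Q\setminus\{0\}$. Multiplying by $z_{ij}=\xi_i\eta_j$ and summing gives
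$$E\otimes E=\sum_{i,j}z_{ij}\,T_{ij}.\tag{1}$$

Regard $T_{ij}$ as a holomorphic section of $T^{1,0}X\otimes T^{1,0}X$ over $f^{-1}\{|z|<2\}\setminus D$. Since $D$ has codimension two, it extends holomorphically across $D$ by Hartogs' theorem. Thus
$$h_t=\sum_{i,j}|T_{ij}|^2_{g_t}$$
is smooth on $f^{-1}\{|z|<2\}$. Because $g_t$ is Kähler and Ricci-flat, Bochner's formula for holomorphic tensors has no curvature term:
$$\Delta_{g_t}h_t=\sum_{i,j}|\nabla T_{ij}|^2_{g_t}\ge0 .$$

By the maximum principle, the maximum of $h_t$ on the compact set $f^{-1}\{|z|\le1\}$ is attained on $\{|z|=1\}$. This is a compact subset of $Y_{\rm reg}$. So (B) gives $K,t_0>0$, which we may take to be the same for all nodes, such that
$$h_t\le (K/2)^4\quad\text{on }U,\qquad t\le t_0.\tag{2}$$
By (1), the Cauchy–Schwarz inequality and (2),
$$|E|^2_{g_t}=|E\otimes E|_{g_t}\le|z|\,h_t^{1/2}\le(K/2)^2\,|z|\quad\text{on }U.\tag{3}$$
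Letting $t\to0$ gives the same bound for $g_Y$.

The path $s\mapsto sz$ has velocity $E(sz)/s$. Its length on $[a,b]$ is therefore at most
$$\int_a^b\frac K2\,(s|z|)^{1/2}\,\frac{ds}{s}=K|z|^{1/2}\big(\sqrt b-\sqrt a\big).\qquad\square$$

## 3. All rays end at the same point

**Lemma 2.** *At every node, for all $z,w\in U$,*
$$d(z,w)\le K\big(|z|^{1/2}+|w|^{1/2}\big).$$

*Proof.* Fix $w\in U$. For $0<s\le1$ define a function on $U$ by
$$u_s(z)=d(sz,sw).$$
By Lemma 1 and the triangle inequality,
$$|u_b(z)-u_a(z)|\le K\big(|z|^{1/2}+|w|^{1/2}\big)\big(\sqrt b-\sqrt a\big),\qquad 0<a\le b\le1.\tag{4}$$
So as $s\to0$, the functions $u_s$ converge uniformly to a continuous function $u$, with $u(w)=0$. It suffices to show that $u$ is constant. Then $u\equiv0$, and the lemma is (4) with $b=1$ and $a\to0$.

Let $\beta$ be the Euclidean Kähler form restricted to $U$. Gradients and integrals below refer to $\beta$, and $\Delta=\operatorname{tr}_\beta i\partial\bar\partial$. Normalize the potential in (A) by $\varphi(0)=0$, and set $\varphi_s(z)=\varphi(sz)$.

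The pullback of $g_Y$ under $z\mapsto sz$ has Kähler form $i\partial\bar\partial\varphi_s$, and $u_s$ is $1$-Lipschitz for this metric. The largest eigenvalue of this metric with respect to $\beta$ is at most its trace. Hence
$$|\nabla u_s|^2\le\Delta\varphi_s\quad\text{almost everywhere on }U.$$
Let $\chi\in C_c^\infty(U)$ be a nonnegative function of $|z|$. Integrating by parts,
$$\int_U\chi\,|\nabla u_s|^2\le\int_U\varphi_s\,\Delta\chi=\int_U\left(\frac1{2\pi}\int_0^{2\pi}\varphi(se^{i\theta}z)\,d\theta\right)\Delta\chi .\tag{5}$$
The equality holds because $\beta$ and $\chi$ are invariant under $z\mapsto e^{i\theta}z$.

For fixed $z\in U$, the function $\zeta\mapsto\varphi(\zeta z)$ is subharmonic on the unit disc. Its circle means therefore tend to its value at the centre, which is $0$. Since $\varphi$ is bounded, the right side of (5) tends to $0$ as $s\to0$, by dominated convergence.

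We may choose $\chi=1$ on any given compact subset of $U$, so $\nabla u_s\to0$ in $L^2_{\rm loc}(U)$. Thus $\nabla u=0$ in the sense of distributions. Since $U$ is connected, $u$ is constant. $\square$

## 4. Proof of the theorem

### Part 1: the completion

Let $\widehat Y$ be the completion of $(Y_{\rm reg},d)$. By Lemma 2, all sequences in $Y_{\rm reg}$ tending to a given node are Cauchy and have the same limit in $\widehat Y$. So the identity of $Y_{\rm reg}$ extends to a continuous map $\iota\colon Y\to\widehat Y$. Its image is compact and dense, so $\iota$ is surjective.

The map $\iota$ is injective on $Y_{\rm reg}$. Now let $p$ be a node and let $q\in Y\setminus\{p\}$. Choose $r\in(0,1)$ so that $q$ lies outside the neighbourhood $\{|z|\le r\}$ of $p$. Every path in $Y_{\rm reg}$ from a point near $p$ to a point near $q$ crosses the compact shell $\{r/2\le|z|\le r\}$. On this shell $g_Y$ dominates a positive multiple of the Euclidean metric. The lengths of these paths therefore have a positive lower bound, and $\iota(p)\ne\iota(q)$.

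So $\iota$ is a continuous bijection from a compact space to a metric space, hence a homeomorphism. Finally, $\widehat Y$ is a length space, as is the completion of any length space. This proves part 1.

### Part 2: convergence

For $x,y\in X$ write $d(x,y)=d_Y(f(x),f(y))$. By part 1, this is a bounded continuous pseudometric on $X$ extending the distance $d$ on $Y_{\rm reg}$.

Fix $r\in(0,1)$, put $\varepsilon=K\sqrt r$, and let $t\le t_0$. Let $B_1,\dots,B_N\subset X$ be the disjoint compact sets $f^{-1}\{|z|\le r\}$, one for each node. Let $M\subset Y_{\rm reg}$ be the compact set obtained from $Y$ by removing the $N$ sets $\{|z|<r\}$.

*Lower bound for $d_t$.* By Lemma 2 and continuity, each $B_j$ has $d$-diameter at most $2\varepsilon$. By (B), there are constants $\lambda_t\to1$ with $g_Y\le\lambda_t^2g_t$ on $M$.

Given $x,y\in X$, follow a minimizing $g_t$-geodesic from $x$ to $y$. On first meeting a set $B_j$, jump to the last point of the geodesic in that set, and continue in the same way. There are at most $N$ jumps, and the arcs actually traversed lie in $M$. Therefore
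$$d\le\lambda_t\,d_t+2N\varepsilon\quad\text{on }X\times X.\tag{6}$$

*Upper bound for $d_t$.* We claim that $d_t\le d+\varepsilon$ on $M\times M$ for all small $t$. Otherwise there are $t_k\to0$ and convergent sequences $x_k\to x$, $y_k\to y$ in $M$ with
$$d_{t_k}(x_k,y_k)>d(x_k,y_k)+\varepsilon .$$
Applying (B) on small coordinate balls about $x$ and $y$ gives $d_{t_k}(x_k,x)\to0$ and $d_{t_k}(y_k,y)\to0$. Applying (B) along each fixed path from $x$ to $y$ in $Y_{\rm reg}$ gives $\limsup d_{t_k}(x,y)\le d(x,y)$. These facts contradict the displayed inequality, which proves the claim.

Next, for every $x\in X$ there is $x'\in M$ with
$$d_t(x,x')\le\varepsilon,\qquad d(x,x')\le\varepsilon .$$
If $x\in M$, take $x'=x$. If $0<|x|<r$ in the chart at a node, take $x'=rx/|x|$ and apply Lemma 1. If $x\in D$, approximate it by points outside $D$ and use the compactness of $M$.

The claim and the triangle inequality now give, for all small $t$,
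$$d_t\le d+5\varepsilon\quad\text{on }X\times X.\tag{7}$$

Since $d$ is bounded, (6) and (7) imply
$$\limsup_{t\to0}\ \sup_{X\times X}|d_t-d|\le(2N+5)K\sqrt r .$$
Letting $r\to0$ proves the uniform convergence. As $f$ is surjective, its graph is a correspondence between $X$ and $Y$, so
$$d_{GH}\big((X,d_t),(Y,d_Y)\big)\le\tfrac12\sup_{X\times X}|d_t-d|\longrightarrow0 .$$
This proves the theorem. $\blacksquare$

## 5. Consequences and remarks

**Flops and transitions.** The two corollaries in the introduction of [S1] follow as they do there. For a conifold flop $X\to Y\leftarrow X'$, apply the theorem to both contractions. The limit $(Y,d_Y)$ is the same, because it depends only on $(Y,L)$.

For a conifold transition, let $\mathcal M$ be a smoothing of $Y$ over a disc, with fibres $Y_s$ and trivial relative canonical bundle. Let $\mathcal L$ be an ample line bundle on $\mathcal M$ extending $L$. By [RZ, Theorems 1.1 and 1.4], the Ricci-flat metrics in $c_1(\mathcal L|_{Y_s})$ converge in the Gromov–Hausdorff topology to the completion of $(Y_{\rm reg},g_Y)$. By the theorem, this completion is $(Y,d_Y)$. As in [S1], the convergence on the smoothing side is quoted from [RZ]. It plays no part in the proof above.

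**Non-Kähler resolutions.** Apart from (A) and (B), the only property of the metrics $g_t$ that we used is that they are Kähler and Ricci-flat on a fixed neighbourhood of $D$. Projectivity of $X$ was not otherwise used. So the same argument deduces [GM, Theorem 1.2] from the local convergence proved in [GM, Theorem 1.1 and Corollary 1.1].

**Higher dimensions.** The size of the matrices played no role. The proof applies unchanged to small contractions whose singularities are cones of $m\times n$ matrices of rank at most one, with $m,n\ge2$. This includes the contraction of $\mathbb P^k$ with normal bundle $\mathcal O(-1)^{\oplus(k+1)}$, an extension indicated in [S1, §5]. The method depends on identity (1), and we do not claim that it recovers the general results of [S2] or [GSS].
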